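\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Algebraic critical thermodynamics in gapped two-dimensional
$\pm J$ Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, the low temperature entropy
$s(T)=\int_0^Tc_V\,dT'/T'$ of two square-lattice $\pm J$ Ising models with
short-range disorder. Both have a gap $4J$, yet neither is activated. In
one, $s\asymp T^{1/2}$ without any tuning. In the other the couplings are
independent, and $1/s$ is of the order of the width of a critical oriented
percolation cluster of height $J/T$. The cross-over length is of order $J/T$
in both. These results are proved. They concern constrained distributions of
the signs: we have not obtained a power law for the standard spin glass, in
which all signs are independent and fair.
\end{abstract}

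\maketitle

A gap in the spectrum of a frustrated magnet need not control its specific
heat. For the two-dimensional $\pm J$ spin glass the gap is $4J$. Wang and
Swendsen~\cite{WS} proposed $c_V\sim e^{-2J/T}$, while Saul and
Kardar~\cite{SK} favored $e^{-4J/T}$. Lukic {\em et al.}~\cite{LGMMR} found
the former law in exact partition functions, together with an entropy
$S_1-S_0\approx2\ln V$ for the first excited level and a cross-over length
$e^{J/T}$. Later work points to algebraic scaling instead~\cite{JLMM}. In the
droplet theory of Thomas, Huse and Middleton~\cite{THM}, a large excitation
of energy $4J$ is paid for by its entropy, and $c_V\sim T^3$. These
conclusions rest on simulations and scaling arguments. The closest rigorous
power law that we know concerns the strongly coupled random field
chain~\cite{Collin}.

Here we prove that the entropic mechanism of Ref.~\cite{THM} gives a power
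law in two-dimensional $\pm J$ models, with matching upper and lower bounds.
We keep the lattice and the Hamiltonian of Ref.~\cite{LGMMR}, but we change
the distribution of the signs. In this respect we fall short of settling the
dispute. In exchange, each of the three scaling laws of Ref.~\cite{LGMMR} is
replaced by a theorem.

\paragraph*{The model and our results ---}
Set $J=1$ and $\beta=1/T$. Spins $\sigma_i=\pm1$ fill an $L\times L$ square,
and those outside it are $+1$. We measure the energy from the uniform state:
\begin{equation}
H=\sum_{\langle ij\rangle}J_{ij}(1-\sigma_i\sigma_j),\qquad J_{ij}=\pm1 .
\end{equation}
Let $\phi_L(\beta)=L^{-2}\,\overline{\ln Z}$, where the overline is the
disorder average. The entropy density is $s_L=\phi_L-\beta\phi_L'$, and
$c_V=T\,ds_L/dT$. The boundary condition affects $\ln Z$ only by
$O(\beta L)$, so it does not matter at $L=\infty$.

Label each plaquette by its lower left corner $(x,y)$. Call it white if $x+y$
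is even, and black otherwise. The {\em domino} $(x,y)$ consists of the white
plaquette $(x,y)$ and the black one above it. Its {\em bar} is the bond
between the two, so each spin touches exactly one bar. A domino is {\em open}
if its bar has coupling $-1$. All other couplings are $+1$.

To choose the open dominoes, use the oriented lattice with vertices $(i,t)$,
$i+t$ even, and edges $(i,t)\to(i\pm1,t+1)$. We call $t$ the height. The
vertex $(i,t)$ is identified with the domino $(2i,2t)$, which is always open.
Its two outgoing edges are identified with the dominoes $(2i\pm1,2t+1)$. The
remaining dominoes are closed. We consider two ensembles.

{\bf A.} The edges are open independently with probability $p$, so all
couplings are independent. Unless stated otherwise, $p$ is the threshold
$p_c$ of oriented bond percolation.

{\bf B.} At each vertex an independent fair coin opens exactly one of the two
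outgoing edges. This is Scheidegger's river network~\cite{Sch}.

A random gauge transformation makes each coupling $\pm1$ with probability
$1/2$ without changing the thermodynamics. The ensembles thus differ from the
standard one only in how the frustration is distributed.

For A we use the following theorem of Duminil-Copin, Tassion and
Teixeira~\cite{DTT}. Let $\mathcal V(a,b)$ and $\mathcal H(a,b)$ be the
probabilities at $p_c$ that an open oriented path crosses
$[0,a]\times[0,b]$ vertically, or from left to right. There are integers
$w_n$ and constants $c_1,\varepsilon>0$ such that
\begin{equation}
\begin{split}
c_1&\le\mathcal H(3w_n,n)\le\mathcal H(w_n,3n)\le1-c_1,\\
c_1&\le\mathcal V(w_n,3n)\le\mathcal V(3w_n,n)\le1-c_1,
\end{split}
\label{eq:box}
\end{equation}
and $\varepsilon n^{2/5}\le w_n\le n^{1-\varepsilon}/\varepsilon$. The length
$w_n$ is the typical width of a cluster of height $n$. Put
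$w(x)=w_{\lceil x\rceil}$ in A, and $w(x)=\sqrt x$ in B.

Below, $c$ and $C$ are positive constants independent of $L$ and $T$, and
$\asymp$ means equality up to such factors. Our main result is that, in both
ensembles, for all small $T$ and all $L\ge C\beta$,
\begin{equation}
s_L(T)\asymp\frac1{w(1/T)} .
\label{eq:main}
\end{equation}
The specific heat obeys the same law when it is averaged over a fixed ratio
of temperatures. That is, for some constant $M>1$,
\begin{equation}
\int_T^{MT}c_V(T')\,\frac{dT'}{T'}\asymp\frac1{w(1/T)} .
\label{eq:cv}
\end{equation}
The bounds are uniform in $L$ and pass to the thermodynamic limit, with the
integral read as an increment of $s$. Hence $s\asymp T^{1/2}$ in B, while
$cT^{1-\varepsilon}\le s\le CT^{2/5}$ in A. Series expansions for oriented
percolation~\cite{Jensen} put the exponent of A at $0.633$.

\paragraph*{Ground state and excitations ---}
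As usual~\cite{Toulouse}, represent a configuration by the set $\Gamma$ of
dual edges that separate unequal spins. It has even degree at every
plaquette. If $\Gamma$ contains $N$ open bars and $N'$ other edges, then
$H=2(N'-N)$. The dual lattice is bipartite, so $N+N'$ is even and $H$ is a
multiple of $4$.

Draw an arrow $d\to d'$ between distinct dominoes when the black plaquette of
$d$ is adjacent to the white plaquette of $d'$. The arrows lead from $(x,y)$
to $(x\pm1,y+1)$ and to $(x,y+2)$. A {\em chain} is a sequence of open
dominoes joined by arrows. Since $y$ increases along arrows, chains never
close.

From a vertex domino, the arrows lead to its two outgoing edges and to a
closed domino. From an edge domino, they lead to its endpoint, to a closed
domino, and to the next edge that turns in the opposite direction. A chain is
therefore an open oriented path, listed as alternating vertices and edges, in
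which {\em each vertex where the path turns may be omitted}. This choice is
the source of the entropy. Similar directed strings occur in Kasteleyn's
frozen dimer phase~\cite{Kast}.

We now cut any $\Gamma$ into chains. Take one of the $N$ open dominoes $d$
whose bar is in $\Gamma$. By parity, $\Gamma$ has a further edge $o(d)$ at the
black plaquette of $d$, and a further edge $\iota(d)$ at the white one. Fix
such a choice. These edges are not open bars. The maps $o$ and $\iota$ are
injective, because each dual edge has one black and one white end.

If $o(d)=\iota(d')$, then $d\to d'$, and we call this edge a link. With $\ell$
links, the $N$ dominoes fall into $k=N-\ell$ disjoint chains. The images of
$o$ and $\iota$ together contain $2N-\ell=N+k$ edges, so $k\le N'-N$. The
number of edges of $\Gamma$ that are neither links nor open bars is
$r=N'-\ell=N'-N+k$. Therefore
\begin{equation}
k\le H/2,\qquad r\le H ,
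\label{eq:kr}
\end{equation}
and $\Gamma$ is determined by its $k$ chains and its $r$ remaining edges.

In particular, $H\le0$ forces $\Gamma$ to be empty. The ground state is
unique, so $s_L(0)=0$. Flipping a spin that touches an open bar costs $4$, so
the gap is exactly $4J$.

\paragraph*{Geometry of the open paths ---}
We need four estimates. The Harris and van den Berg--Kesten (BK) inequalities
used for A can be found in Ref.~\cite{Grimmett}. The heights $h$ and $n$ are
large and even.

{\em (i) Long paths are sparse.} Let $v$ be the largest even integer not
exceeding $w(h)/2$. The maximal number of edge-disjoint open paths from
$[0,v]\times\{0\}$ to height $h$ has mean at most $C$.

In A, write $w=w_h$ and let $a\in\{w,w+1\}$ be even. Any such path does one of
three things. It crosses $[-a,3w-a]\times[0,h]$ vertically, or
$[v,v+w]\times[0,3h]$ from left to right, or $[-w,0]\times[0,3h]$ from right
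to left. By Eq.~(\ref{eq:box}) and the Harris inequality, no path exists with
probability at least $c_1^3$. By BK, $j$ edge-disjoint paths exist with
probability at most $(1-c_1^3)^j$.

In B, the open paths are coalescing simple random walks. Two neighboring
walks are still apart after $h-1$ steps with probability at most $C/\sqrt h$.
The mean number of distinct positions at height $h-1$ is thus at most
$1+Cv/\sqrt h$, and it bounds the number of edge-disjoint paths.

{\em (ii) Long loops are common.} Call a {\em loop} two oriented paths with
the same endpoints and no other common vertex. We require all edges to be
open in A, and allow one closed edge in B. A box of width $Cw(n)$ and height
$3n$ contains a loop of height at least $n$ with probability at least $c$.

In A, write $w=w_n$ and take an even $a\in(w,2w]$. Require vertical crossings
of $[0,w]\times[0,3n]$ and $[a,a+w]\times[0,3n]$. Also require left-to-right
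crossings of $[0,3w]\times[0,n]$ and $[0,3w]\times[2n,3n]$. All four occur
with probability at least $c_1^4$. Two oriented paths cannot exchange order
without sharing a vertex. So each horizontal crossing meets the left vertical
crossing first and the right one later.

Start from the lower left meeting point. One path follows the left crossing
and then the upper one. A second follows the lower crossing and then the
right one. Both reach the upper right meeting point, and they are disjoint
between heights $n$ and $2n$. Cut them at their last common vertex below this
range and their first one above it. This gives a loop.

In B, start two walks at a distance close to $\sqrt n$. By the invariance
principle, with probability at least $c$ they stay in the box, are apart
after $n$ steps, and have met after $2n$ steps. All walks starting between
them are trapped between them. Some neighboring pair is therefore also apart
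after $n$ steps and has met after $2n$. These two walks start at the two
successors of one vertex. Its outgoing edges, one of which is closed, complete
the loop.

{\em (iii) Long paths turn often.} There are $\delta,\kappa>0$ with the
following property. The probability that a given vertex starts an open path
of $n$ steps with fewer than $\delta n$ turns is at most $2e^{-\kappa n}$.

Indeed, there are at most $2\sum_{j\le\delta n}\binom nj$ candidate paths.
Each is open with probability $p_c^n$ in A and $2^{-n}$ in B. It suffices to
take $\delta$ small. The bound also holds for $p<p_c$.

{\em (iv) The width is regular.} For each integer $K$ we have
$w(n)\le C_Kw(h)$ whenever $n\le Kh$. Also $w(n)/w(h)\to\infty$ as
$n/h\to\infty$. Both statements are clear in B.

For the first statement in A, cut $[0,3w_n]\times[0,n]$ into at most $K$
slabs of height $h$. Cut it also into columns of even width
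$a\in\{w_h+1,w_h+2\}$, and put $Q=3w_n/a$. A left-to-right crossing advances
by at least $3w_n/K$ inside some slab. It then crosses at least $Q/K-2$
consecutive columns within that slab. These crossings are independent, so
\[
c_1\le K(Q+1)(1-c_1)^{Q/K-2} ,
\]
which bounds $Q$.

For the second statement, suppose $w_n\le Rw_h$ with $R\ge1$. By the proof of
(i) and the Harris inequality, a slab of height $h$ and width $w_n$ has no
vertical crossing with probability at least $c_1^{CR}$. Different slabs are
independent, so
\[
c_1\le\mathcal V(w_n,3n)\le(1-c_1^{CR})^{\lfloor3n/h\rfloor} .
\]
This bounds $n/h$ in terms of $R$. The same two arguments cover odd heights,
with the slab height rounded up to an even integer.

\paragraph*{Low temperature behavior of $c_V$ ---}
We first bound $Z$ from above. Equation~(\ref{eq:kr}) gives
$e^{-\beta H}\le e^{-\beta k}e^{-\beta r/2}$. At most $4L^2$ bonds touch the
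sample, hence
\begin{equation}
Z\le(1+e^{-\beta/2})^{4L^2}\sum_{\cal C}e^{-\beta|{\cal C}|} .
\end{equation}
Here $\cal C$ runs over families of disjoint chains whose bars touch the
sample, and $|{\cal C}|$ is the number of chains in the family. There are at
most $L^23^{j-1}$ chains with $j$ dominoes.

Call a chain long if $j>n_0=\lfloor\beta/4\rfloor$. The short chains
contribute a factor at most
\[
\exp(L^23^{n_0}e^{-\beta})\le\exp(L^2e^{-\beta/2}) .
\]
Let $X$ be the largest total number of dominoes in a family of disjoint long
chains. Giving each of their dominoes a weight $1/6$, we see that the long
chains contribute at most
\[
6^X\prod_{\rm chains}(1+e^{-\beta}6^{-j})\le6^X\exp(L^2e^{-\beta}) .
\]
Thus, in every sample,
\begin{equation}
\ln Z\le X\ln6+6L^2e^{-\beta/2} .
\label{eq:upper}
\end{equation}

To bound $X$, let $h$ be the largest even integer not exceeding $n_0/8$. Cut
the oriented lattice into slabs at the heights that are multiples of $h$. A
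long chain with $j$ dominoes defines an open path with $b\ge(j-1)/2\ge4h$
edges. This path fully crosses at least $b/h-2\ge b/(2h)$ slabs. So $j\le3b$
is at most $6h$ times its number of slab crossings.

Disjoint chains give edge-disjoint paths. If $L\le n_0$, then $X=0$.
Otherwise at most $L/h$ slabs can be crossed, and the base of each is covered
by $CL/v$ intervals of length $v$. Estimate (i) gives
$\overline X\le CL^2/w(h)$. With (iv) and $w(\beta)\le C\beta$, we obtain for
every $L$
\begin{equation}
\phi_L(\beta)\le C/w(\beta) .
\label{eq:phiup}
\end{equation}

For the lower bound, consider a loop from a vertex $u$ to a vertex $u'$. It
defines a simple cycle of the dual lattice. Start at the black plaquette of
$u$ and pass through the dominoes of one branch to the white plaquette of
$u'$. Then return through the dominoes of the other branch.

On each branch, the connecting edges outnumber the bars by one. Flipping the
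enclosed spins therefore costs $4$ if all the bars are open, and $8$ if one is
closed. Now omit a vertex at which a branch turns. This replaces three edges
of couplings $+1,-1,+1$ by a single edge of coupling $+1$, so the energy is
unchanged. Different turns can be treated independently. A loop with $\tau$
turns thus yields $2^\tau$ excitations, each of energy at most $8$.

Let $n$ be the smallest even integer above $16\beta/(\delta\ln2)$. If
$L\ge C\beta$, the sample holds at least $cL^2/[n\,w(n)]$ well separated
translates of the box in (ii). A loop has at least one fully open branch. By
(ii), and by (iii) summed over the $O(n^2)$ vertices of a box, each box
contains a loop with $\tau\ge\delta n$ with probability at least $c$.

For such a loop $2^\tau e^{-8\beta}\ge e^{8\beta}$. Cycles in different boxes
are disjoint, so their energies add. Hence $\ln Z$ is at least $8\beta$ times
the number of boxes containing such a loop. Averaging and using (iv),
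\begin{equation}
\phi_L(\beta)\ge c/w(\beta) .
\label{eq:philow}
\end{equation}

Finally, $\phi_L$ is nonnegative, decreasing and convex. Therefore
\begin{equation}
\phi_L(\beta)\le s_L(T)\le2\phi_L(\beta/2) .
\label{eq:convex}
\end{equation}
Equations~(\ref{eq:phiup})--(\ref{eq:convex}) and (iv) prove
Eq.~(\ref{eq:main}). By the second part of (iv), we can choose $M$ so that
$s_L(MT)\ge2s_L(T)$ for all small $T$. The difference $s_L(MT)-s_L(T)$ is then
of order $1/w(\beta)$, which proves Eq.~(\ref{eq:cv}).

\paragraph*{Anomalous density of excitations ---}
Let $S_0=0$ and $S_1$ be the logarithms of the degeneracies of the two lowest
levels. In ensemble A, with probability tending to one as $L\to\infty$,
\begin{equation}
cL\le S_1-S_0\le CL .
\label{eq:S1}
\end{equation}
The growth is as $V^{1/2}$, with $V=L^2$, rather than as $\ln V$.

For the upper bound, Eq.~(\ref{eq:kr}) describes a state of energy $4$ by at
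most two chains and four further edges. A chain has at most $L$ dominoes, so
there are at most $CL^{12}9^L$ such states.

For the lower bound, take $n$ to be a small multiple of $L$. The sample holds
$cL/w_n\to\infty$ independent boxes side by side. With probability tending to
one, one of them contains a loop of height at least $n$. By (iii), this loop
has at least $\delta n$ turns, except with probability $O(L^2e^{-\kappa n})$.
It then gives $2^{\delta n}$ states of energy $4$. In B the same argument
applies to the level $8J$.

\paragraph*{Finite-size scaling ---}
If $L\le\beta/8$, no chain is long at inverse temperature $\beta/2$.
Equations~(\ref{eq:upper}) and (\ref{eq:convex}) then give
$s_L(T)\le12e^{-\beta/4}$. For $L\ge C\beta$, the algebraic law
(\ref{eq:main}) already holds. In both ensembles, the cross-over from
activated to algebraic behavior thus occurs at
\begin{equation}
\Lambda(T)\asymp J/T .
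\end{equation}

Below threshold, ensemble A is activated even at $L=\infty$. Let $P_n$ be the
probability that the origin is connected to height $n$. It is
supermultiplicative, so $m=-\lim n^{-1}\ln P_n$ exists and $P_n\le e^{-mn}$.
It is known that $m>0$ for $p<p_c$~\cite{Durrett}. Moreover $m\to0$ as
$p\uparrow p_c$, because $P_n$ is continuous in $p$ and
$P_n\ge\varepsilon n^{-1/5}$ at $p_c$~\cite{DTT}. For $p$ close to $p_c$, all
limit points of the effective gap as $T\to0$ satisfy
\begin{equation}
cm\le-T\ln s_\infty(T)\le Cm ,
\label{eq:gap}
\end{equation}
with constants independent of $p$.

For the first inequality, note that a vertex starts at most two edge-disjoint
paths. The count of slab crossings then gives $\overline X\le CL^2e^{-mh}$.
We conclude by Eqs.~(\ref{eq:upper}) and (\ref{eq:convex}).

For the second, fix a large $q$ such that some $(i,q)$ is reached from the
origin with probability at least $e^{-2mq}$. By reflection, $(0,2q)$ is
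reached with probability at least $e^{-4mq}$, necessarily within the strip
$[-q,q]$. Repeat this step up to height $n$ in two disjoint strips, and join
their ends by open diagonals. This gives a loop with probability at least
$c_{p,q}e^{-4mn}$. When $4m<\kappa$, the exceptional event in (iii) is
negligible in comparison. The argument leading to Eq.~(\ref{eq:philow}) then
gives $\phi_\infty\ge c_{p,q}e^{-Cm\beta}$.

\paragraph*{Summary and discussion ---}
We have found the low temperature entropy of two gapped $\pm J$ models up to
constant factors. The relevant excitations are loops of height $J/T$ and width
$w(J/T)$, whose entropy balances an energy of order $J$. The free energy
density lies below the ground state energy density by
$T\phi\asymp1/(\beta w)$. This is an amount of order $J$ per cross-over area,
as in the droplet picture of Ref.~\cite{THM}. Away from criticality,
Eq.~(\ref{eq:gap}) shows that the effective gap is of the order of an inverse
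correlation length, and need not be a multiple of $2J$.

Two things are not proved. First, Eq.~(\ref{eq:cv}) controls $c_V$ on
temperature intervals, not at each temperature. Second, our arguments do not
extend to independent fair signs on all bonds. There, the low energy walls
have no common orientation, their entropy differences take both signs, and we
know of no analogue of Eq.~(\ref{eq:box}). Our exponents therefore neither
confirm nor contradict the prediction $c_V\sim T^3$ for that model. They do
show that the lattice, the gap and a finite range of the disorder are not
enough to imply an activated law.

\begin{thebibliography}{99}
\bibitem{WS} J.-S. Wang and R. H. Swendsen, Phys. Rev. B {\bf 38}, 4840
(1988).
\bibitem{SK} L. Saul and M. Kardar, Phys. Rev. E {\bf 48}, R3221 (1993).
\bibitem{LGMMR} J. Lukic, A. Galluccio, E. Marinari, O. C. Martin, and
G. Rinaldi, Phys. Rev. Lett. {\bf 92}, 117202 (2004).
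\bibitem{JLMM} T. J\"org, J. Lukic, E. Marinari, and O. C. Martin, Phys. Rev.
Lett. {\bf 96}, 237205 (2006).
\bibitem{THM} C. K. Thomas, D. A. Huse, and A. A. Middleton, Phys. Rev. Lett.
{\bf 107}, 047203 (2011).
\bibitem{Collin} O. Collin, arXiv:2403.19626. See also B. Derrida and
H. J. Hilhorst, J. Phys. A {\bf 16}, 2641 (1983).
\bibitem{Sch} A. E. Scheidegger, Bull. Int. Assoc. Sci. Hydrol. {\bf 12}, 15
(1967).
\bibitem{DTT} H. Duminil-Copin, V. Tassion, and A. Teixeira, Probab. Theory
Relat. Fields {\bf 171}, 685 (2018), arXiv:1610.10018, Theorems 1.1--1.3 and
Section 4.
\bibitem{Jensen} I. Jensen, J. Phys. A {\bf 32}, 5233 (1999).
\bibitem{Toulouse} G. Toulouse, Commun. Phys. {\bf 2}, 115 (1977).
\bibitem{Kast} P. W. Kasteleyn, J. Math. Phys. {\bf 4}, 287 (1963).
\bibitem{Grimmett} G. Grimmett, {\em Percolation}, 2nd ed. (Springer, Berlin,
1999), Chap. 2.
\bibitem{Durrett} R. Durrett, Ann. Probab. {\bf 12}, 999 (1984).
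\end{thebibliography}

\end{document}
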